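\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\slashed{\partial}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spf}{sf}
\DeclareMathOperator{\cl}{cl}
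\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\title[Cusp edge spaces with non-invertible boundary families]
{Index Theory on Incomplete Cusp Edge Spaces with Non-invertible Boundary Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Dirac-type operators on incomplete cusp edge spaces whose boundary family has a kernel. The kernel may have constant rank or, for cusps of order greater than two, jump non-degenerately along a submanifold of the edge. We find a necessary and sufficient condition for essential self-adjointness. Under a rank condition satisfied by the spin Dirac and signature operators, we construct a distinguished self-adjoint domain, prove Weyl asymptotics and obtain an index formula. Some hypothesis on the kernel is necessary: we give a boundary family, invertible except at one point, for which no closed extension is Fredholm.
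\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns Dirac-type operators on incomplete spaces with a non-isolated cusp singularity. When the induced family of operators on the links is invertible, Liu \cite{Liu} proved that such an operator is essentially self-adjoint and Fredholm, and he computed its index. Apart from the signature operator on Witt spaces, he left open the case in which the family has a kernel. That case is our subject.

Let $M$ be a compact oriented manifold of even dimension $n$ whose boundary $N$ is the total space of a fibre bundle $Z\to N\xrightarrow{\phi}Y$. A \emph{product-type} cusp edge metric has the form
\begin{equation}\label{g0}
g_0=dx^2+x^{2k}g_Z+\phi^*g_Y
\end{equation}
near the boundary, and an \emph{incomplete cusp edge metric} is one of the form $g=g_0+O(x^k)$. We allow any real $k>1$. Circle fibres with $k=3$ model the Weil--Petersson metric near a divisor of the compactified Riemann moduli space.

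Let $\D$ be the Dirac operator of a graded Clifford module $E$. We impose on the connection the boundary regularity of \cite[Assumption 1]{Liu}, made precise in Assumption \ref{ass}. The maximal domain $\cD_{\max}$ consists of the $u\in L^2$ with $\D u\in L^2$, and $\cD_{\min}$ is the graph closure of the smooth sections compactly supported in the interior. Essential self-adjointness means that the two agree. For $g_0$, the two halves of $\D$ take the form
\[
\D^\pm=\pm\partial_x+x^{-k}D_Z+x^{-1}R+D_H+O(1)
\]
near the boundary. Here $D_Z$ is the \emph{boundary family} of Dirac operators on the fibres, $D_H$ is a horizontal Dirac operator and $R$ is an endomorphism. For the spin Dirac operator $R=0$, and this persists under twisting by a connection which is a product near $N$.

We replace invertibility of $D_Z$ by the condition that it be \emph{clean} (Definition \ref{clean}). Every family with kernel of constant rank is clean. For $k>2$, so is a family whose eigenvalues cross zero transversally over a hypersurface of $Y$. Jumps in higher codimension are also allowed. A clean family determines a closed submanifold $\Sigma\subset Y$, a vector bundle $K\to\Sigma$, a Dirac-type operator $B$ on $K$, and a self-adjoint endomorphism $S$ of $K$. In the constant rank case $\Sigma=Y$, $K=\ker D_Z$, and $B$ and $S$ are the compressions of $D_H$ and $R$ to $K$. Our first result is proved in Section \ref{sec:esa}.

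\begin{theorem}\label{thmA}
Suppose the boundary family is clean. Then $\D$ is essentially self-adjoint if and only if no $S_y$, $y\in\Sigma$, has an eigenvalue in $(-\frac12,\frac12)$.
\end{theorem}

In general a boundary condition is therefore needed, and it is imposed on $\Sigma$. Suppose that $K_0=\ker S$ has locally constant rank. This holds if $R=0$, for the signature operator, and whenever $\D$ is essentially self-adjoint. Let $B_0$ be the compression of $B$ to $K_0$. The restriction $u(x)$ of a section to $\{x\}\times N$ has a component $u_0(x)\in L^2(\Sigma;K_0)$, and we put $\cD=\cD^+\oplus\cD^-$, where
\begin{equation}\label{domain}
\begin{split}
\cD^+&=\{u\in\cD^+_{\max}:\ \|u(x)\|=O(1),\ \ \|\one_{[0,\infty)}(B_0)u_0(x)\|\to0\text{ as }x\to0\},\\
\cD^-&=\{u\in\cD^-_{\max}:\ \|u(x)\|=O(1),\ \ \|\one_{(-\infty,0)}(B_0)u_0(x)\|\to0\text{ as }x\to0\}.
\end{split}
\end{equation}
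The second result is proved in Section \ref{sec:fred}.

\begin{theorem}\label{thmB}
Suppose the boundary family is clean and $\ker S$ has locally constant rank. Then $\D$ is self-adjoint on $\cD$ and has compact resolvent. Its eigenvalues satisfy
\[
\#\{j:|\lambda_j|\le\lambda\}\sim\frac{\operatorname{rk}(E)\operatorname{vol}(M,g)}{(4\pi)^{n/2}\,\Gamma(\frac n2+1)}\,\lambda^n .
\]
\end{theorem}

To state the index formula, put $\xi(B)=\frac12(\eta(B)+\dim\ker B)$. Let $\spf(B,S)$ be the spectral flow of $B+a+sS$, $0\le s<\infty$, for small $a>0$. It vanishes if $S=0$. Let $\eta'(x)$ be the eta invariant of the Dirac operator \eqref{A0} on $\{x\}\times N$, omitting the finitely many eigenvalues which tend to zero with $x$. The following is proved in Section \ref{sec:index}.

\begin{theorem}\label{thmC}
Under the hypotheses of Theorem \ref{thmB}, $\eta'(x)$ has a limit as $x\to0$, and
\begin{equation}\label{ind1}
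\ind(\D^+,\cD^+)=\int_M\hat A(g_0)\ch'(E)-\frac12\Big(\lim_{x\to0}\eta'(x)+\dim\ker B\Big)-\spf(B,S),
\end{equation}
where $\ch'(E)$ is the relative Chern character. If $\ker D_Z$ has constant rank, then
\begin{equation}\label{ind2}
\ind(\D^+,\cD^+)=\int_M\hat A(g_0)\ch'(E)-\int_Y\hat A(Y)\,\tilde\eta-\xi(B)-\spf(B,S),
\end{equation}
where $\tilde\eta$ is the normalised Bismut--Cheeger eta form of the boundary family.
\end{theorem}

For an invertible family the last two terms of \eqref{ind2} are absent, and we obtain the index theorem of \cite{Liu} without its Assumptions 2, 3 and 4. Remark \ref{rem:g} explains why the interior term is written with $g_0$. Section \ref{sec:ex} contains two applications.

\begin{corollary}\label{corD}
Let $M$ be spin, $Z=S^1$ and $k>2$, and twist the spin Dirac operator by a Hermitian line bundle. Among the unitary connections which are products on a fixed collar, there is an open dense set for which Theorems \ref{thmA}--\ref{thmC} apply. For these connections, $\D$ is essentially self-adjoint if and only if the boundary family is invertible.
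\end{corollary}

\begin{corollary}\label{corE}
Let $f=\dim Z$. For every $k>1$, the signature operator is essentially self-adjoint if and only if the Witt condition $H^{f/2}(Z)=0$ holds. With or without this condition, its index on $\cD^+$ is
\[
\int_M L(g_0)-\int_Y\hat A(Y)\,\tilde\eta-\xi(B_0),
\]
where $B_0$ acts on forms on $Y$ with values in the fibre harmonic forms of degree $f/2$.
\end{corollary}

One would like to drop all hypotheses on the boundary family. Our last result, proved in Section \ref{sec:counter}, shows that this is impossible.

\begin{theorem}\label{thmF}
For every $k>1$ there is a twisted spin Dirac operator on a four-dimensional product-type cusp edge space with the following properties. The twisting connection is smooth and is a product near the boundary, and the boundary family is invertible except at one point of $Y$. Nevertheless no closed extension of $\D^+$ between the minimal and the maximal one is semi-Fredholm.
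\end{theorem}

Some questions remain. When the kernel jumps, we prove that the limit in \eqref{ind1} exists, but we do not express it through an eta form. We do not treat degenerations of finite order which are not clean, or jumps when $k\le2$. Nor do we study the essential self-adjointness of $\D^2$.

Our proofs do not use a heat kernel parametrix. We split the operator on each slice $\{x\}\times N$ into the finite rank part $B+S/x$ and a part with a spectral gap much larger than $1/x$. When the kernel jumps, this splitting is an instance of the localisation method of Witten and Bismut--Lebeau \cite{BL}. We then differentiate quantities $\la G(x)u(x),u(x)\ra$, where $G(x)$ is a spectral projection or a sign. The finite rank part moves with $x$ at a rate $1/x$, which is not integrable, but the identity \eqref{virial} shows that this motion is orthogonal to it. The resulting estimate holds uniformly for Atiyah--Patodi--Singer problems on $\{x\ge\eps\}$. These problems converge in the norm resolvent sense, and the index follows from \cite{APS}.

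The threshold $\frac12$ goes back to the work of Chou \cite{Chou} and Br\"uning--Seeley \cite{BS} on cones; see \cite{NNO} for the related problem of confinement by a scalar potential. Cheeger \cite{Ch} developed Hodge theory on horns. Lesch and Peyerimhoff \cite{LP} treated isolated horns, where $Y$ is a point and $\cD_{\max}/\cD_{\min}$ is finite dimensional. The Hodge Laplacian on Witt cusp edge spaces was analysed by Gell-Redman and Swoboda \cite{GS}, and the Witt case of Corollary \ref{corE} with $k\ge3$ is in \cite{GS,Liu}. For conic edges, Albin and Gell-Redman computed the index as a limit of Atiyah--Patodi--Singer indices \cite{AG1}. They also introduced a vertical APS domain \cite{AG2}, of which $\cD$ is the analogue when $K_0=0$. On complete manifolds, kernels of constant rank were treated by Vaillant \cite{Va}, and splittings into low and high energies were used in \cite{BBC}. The adiabatic limit formula behind \eqref{ind2} is due to Bismut--Cheeger \cite{BC} and Dai \cite{Dai}, and we use Goette's version \cite{Go}. Eta forms for a simple eigenvalue crossing zero over a hypersurface were constructed by Wittmann \cite{Wi}.

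\section{Incomplete cusp edge spaces and Dirac operators}

We take $Y$ closed, connected and oriented, and $f=\dim Z\ge1$. Extend $x$ to a positive function on the interior and put $M_\eps=\{x\ge\eps\}$. Let $U_\alpha$ be the horizontal lift of a local orthonormal frame of $Y$, and let $V_i$ be a vertical $g_Z$-orthonormal frame. The $g_0$-orthonormal frame $\partial_x,U_\alpha,x^{-k}V_i$ is parallel along $\partial_x$, and we use it to identify tangent spaces at different $x$. A tensor is $O(x^\mu)$ if its coefficients in this frame are so, together with all their derivatives by $x\partial_x$ and vector fields on $N$. Connection forms on a slice are instead evaluated on $U_\alpha$ and $V_i$.

Let $E=E^+\oplus E^-$ be a Hermitian Clifford module for $g_0$, with Clifford connection $\nabla^E$. Trivialise it on the collar by parallel transport along $\partial_x$.

\begin{assumption}\label{ass}
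The restriction of $\nabla^E$ to $\{x\}\times N$ is $\nabla^0+x^{k-1}\omega+O(x^k)$, where $\nabla^0$ and $\omega$ are smooth and independent of $x$.
\end{assumption}

The bundle $E^+$ is a Clifford module on each slice, with $c(e)=-\cl(\partial_x)\cl(e)$. The Levi-Civita connection of the slice is $\nabla^\oplus+O(x^k)$, where $\nabla^\oplus=\nabla^{TZ}\oplus\phi^*\nabla^{TY}$, and it is polynomial in $x^k$. Letting $x\to0$ shows that $\nabla^0$ is compatible with $\nabla^\oplus$. Adding to $\nabla^0$ the spin lift of this $O(x^k)$ term gives a Clifford connection $\tilde\nabla^x$ on the slice. By \cite[Section 4]{BC} its Dirac operator is
\begin{equation}\label{A0}
A_0(x)=x^{-k}D_Z+D_H+x^kT,\qquad D_Z=\sum_ic(V_i)\nabla^0_{V_i},\qquad D_H=\sum_\alpha c(U_\alpha)\nabla^u_{U_\alpha}.
\end{equation}
Here $T$ is an endomorphism, and $\nabla^u$ is $\nabla^0$ corrected by half the mean curvature of the fibres so as to preserve the fibrewise $L^2$ product.

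The second fundamental form of the slice is $k/x$ on vertical vectors and zero on horizontal ones. Hence the Clifford connection induced by $\nabla^E$ is $\tilde\nabla^x+x^{k-1}\theta+O(x^k)$, with $\theta$ commuting with Clifford multiplication. Put $R=\sum_ic(V_i)\theta(V_i)$. Multiply sections by $x^{kf/2}$ and identify $E^-$ with $E^+$ by $\cl(\partial_x)$. Sections then become functions of $x$ with values in $\cH=L^2(N;E^+)$, and
\begin{equation}\label{normal}
\D^\pm=\pm\partial_x+A(x),\qquad A(x)=A_0(x)+x^{-1}R+O(1).
\end{equation}
Both $D_Z$ and $R$ are symmetric and anticommute with $c(U_\alpha)$. In particular the anticommutator $\{D_Z,D_H\}$ is a vertical operator of first order.

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for $L^2$ norms and products on $N$ or $\Sigma$, and add a subscript $M$ for those on $M$. A prime on an operator denotes $d/dx$. Elements of $\cD_{\max}$ are locally $H^1$, and for $u\in\cD^+_{\max}$, $v\in\cD^-_{\max}$ we have Green's formula
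\begin{equation}\label{green}
\la\D^+u,v\ra_M-\la u,\D^-v\ra_M=-\lim_{x\to0}\la u(x),v(x)\ra .
\end{equation}
The operator is essentially self-adjoint exactly when this form vanishes.

Now let $g=g_0+O(x^k)$. The positive square root of $g$ relative to $g_0$ transports $(E,\nabla^E)$ to a Clifford module for $g$ with the same twisting curvature \cite{BG}. The connection changes by an $O(1)$ tensor. Any other Clifford connection with this property may be used, since a bounded symmetric odd perturbation affects none of our conclusions. We identify the $L^2$ spaces using the square root of the ratio of the volume forms.

\begin{lemma}\label{metric}
The Dirac operators $\D_\tau$ of the metrics $g_0+\tau(g-g_0)$, $0\le\tau\le1$, have the same maximal domain, equivalent graph norms and the same Green's form. They depend continuously on $\tau$ as maps $\cD_{\max}\to L^2$.
\end{lemma}

\begin{proof}
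The difference $P=\D_\tau-\D_{\tau'}$ is formally symmetric, and $|Pu|\le C|\tau-\tau'|(x^k|\nabla u|+|u|)$. All curvatures have norm $O(x^{-2k})$. Applying the Lichnerowicz formula to $(x^k-\eps)_+u$ and letting $\eps\to0$ therefore gives
\[
\|x^k\nabla u\|_M\le C(\|\D_\tau u\|_M+\|u\|_M)
\]
on the maximal domain of $\D_\tau$. This proves the claims about domains, norms and continuity. The commutator of $P$ with a cutoff $\chi(x/\eps)$ has norm $O(\eps^{k-1})$, so $P$ is symmetric on $\cD_{\max}$.
\end{proof}

Thus self-adjoint domains, compactness of the resolvent and the index are the same for $g$ and $g_0$. We work with $g_0$ unless stated otherwise.

\section{The reduced operator}

\begin{defn}\label{clean}
The boundary family is \emph{clean of type I} if $\dim\ker D_{Z,y}$ is independent of $y$. It is \emph{clean of type II} if $k>2$ and the following hold.
\begin{enumerate}
\item The set $\Sigma=\{y:\ker D_{Z,y}\ne0\}$ is a finite disjoint union of closed submanifolds of positive codimension, over each of which the kernels form a vector bundle $\cV$.
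\item For every non-zero normal vector $\zeta\in\nu_y\Sigma$, the compression $\dot D(\zeta)$ of $[\nabla^u_\zeta,D_Z]$ to $\cV_y$ is invertible.
\item With $\nu_1,\dots,\nu_q$ an orthonormal basis of $\nu_y\Sigma$, the kernel of
\[
L_y=\sum_jc(\nu_j)\partial_{\zeta_j}+\dot D(\zeta)
\]
in $L^2(\nu_y\Sigma;\cV_y)$ has locally constant dimension.
\end{enumerate}
\end{defn}

Since $\dot D(\zeta)$ anticommutes with $c(T_yY)$, condition (2) says that $L_y$ is globally elliptic in the sense of \cite[Chapter IV]{Sh}. So $L_y$ has discrete spectrum, its kernel consists of Schwartz functions, and its generalised inverse preserves the Schwartz space.

Condition (3) is automatic at isolated points of $\Sigma$ and along hypersurfaces. Indeed, if $q=1$ then $L=c(\nu)(\partial_\zeta+\zeta\Gamma)$, where $\Gamma=-c(\nu)\dot D(\nu)$ is self-adjoint, invertible and anticommutes with $c(\nu)$. Hence
\begin{equation}\label{gauss}
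\ker L=\{e^{-\zeta^2\Gamma/2}v:\ v\in\ran\one_{(0,\infty)}(\Gamma)\}
\end{equation}
has dimension $\frac12\operatorname{rk}\cV$.

We set up common notation for the two types. In type II put $\kappa=k/2$. Over a tubular neighbourhood of $\Sigma$, with normal variable $w$, let $\Pi$ be the spectral projection of $D_Z$ for a small interval symmetric about zero. It is a smooth family of finite rank smoothing operators commuting with $c(U_\alpha)$, so $[D_H,\Pi]$ is bounded. Identify $\ran\Pi$ with the pullback of $\cV$ by radial parallel transport, and absorb the square root of the Jacobian of the exponential map. A \emph{profile} is a smooth section $\varphi(y,\zeta)$ of $\cV$ over $\nu\Sigma$ which is Schwartz in $\zeta$. With $\chi$ a cutoff equal to one near $w=0$, put
\[
I_x\varphi=x^{-\kappa q/2}\chi(w)\varphi(y,x^{-\kappa}w),\qquad \cG=\zeta\cdot\partial_\zeta+\tfrac q2,
\]
so that $xI_x'=-\kappa I_x\cG$.

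Let $D_\Sigma$ be the symmetric part of $\sum_\beta c(e_\beta)\nabla_{e_\beta}$, where $e_\beta$ is an orthonormal frame of $\Sigma$ lifted horizontally to $\nu\Sigma$. These lifts commute with dilations. The operator $\Pi D_H\Pi$ is the sum of $\sum_jc(\nu_j)\partial_{w_j}+D_\Sigma$ and a first order operator whose principal symbol vanishes at $w=0$. Also $\Pi D_Z\Pi=\dot D(w)+O(|w|^2)$. Taylor's formula gives
\begin{equation}\label{taylor}
A_0I_x\varphi=I_x(x^{-\kappa}L+\mathcal B)\varphi+(1-\Pi)D_HI_x\varphi+x^\kappa\mathcal R_x\varphi .
\end{equation}
Here $\mathcal B-D_\Sigma$ is a differential operator in $\zeta$ with polynomial coefficients. The remainder $\mathcal R_x$ has first order in $(y,\zeta)$. Its coefficients and their derivatives along $\Sigma$ are polynomially bounded in $\zeta$, uniformly in $x$.

In type I put $\Sigma=Y$ and $\kappa=k$, and let a profile be a smooth section of $E^+$ over $N$. Then \eqref{taylor} holds with $I_x=\Pi=1$, $L=D_Z$, $\mathcal B=D_H$ and $\mathcal R_x=T$, and we put $\cG=0$. In both types $\kappa>1$.

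Let $K=\ker L$, a vector bundle over $\Sigma$ with orthogonal projection $\Pi_K$, and define
\[
B=\Pi_K\mathcal B\Pi_K,\qquad S=\Pi_K(\Pi R\Pi)|_\Sigma\,\Pi_K .
\]
Clifford multiplication by $T\Sigma$ anticommutes with $L$, so it preserves $K$, and it anticommutes with $S$. It is the principal symbol of $B$. By \eqref{taylor}, $B$ is the limit on smooth sections of $K$ of the compression of $I_x^*A_0I_x$. It is therefore symmetric, and self-adjoint on $H^1(\Sigma;K)$. In type II the Clifford relations give
\begin{equation}\label{virial}
\{L,c(\zeta)\}=-2\cG,\qquad\text{and hence}\qquad\Pi_K\cG\Pi_K=0 .
\end{equation}

On $K$, the map $I_x$ is isometric up to an endomorphism of size $O(x^\infty)$. Let $J(x)\colon L^2(\Sigma;K)\to\cH$ be its isometric part, and put
\begin{gather*}
Q=1-JJ^*,\qquad A^\perp=QA_0Q,\qquad\Lambda=J(1+|B|)J^*+|A^\perp|,\\
\|u\|_*=x^{-\kappa}\|u\|+\|u\|_{H^1}+x^{-k}\|D_Zu\| .
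\end{gather*}
From now on $x$ is small, and constants do not depend on it.

We shall use the Heinz--Kato inequality: if $\|Xu\|\le\|G_1u\|$ and $\|X^*v\|\le\|G_2v\|$ with $G_i\ge0$, then $|\la Xu,v\ra|\le\|G_1^{1/2}u\|\,\|G_2^{1/2}v\|$. We also need a standard perturbation lemma.

\begin{lemma}\label{sign}
Let $G$ and $G+W$ be self-adjoint on the same domain, with $G$ invertible and $\beta=\||G|^{-1/2}W|G|^{-1/2}\|<1$. Then $G+W$ is invertible and $\|\sgn(G+W)-\sgn G\|\le\beta/(1-\beta)$. For a $C^1$ family $G$ of invertible self-adjoint operators with fixed domain, $\|(\sgn G)'\|\le\|G'G^{-1}\|$.
\end{lemma}

\begin{proof}
For real $t$ we have $\||G|(G-it)^{-1}\|\le1$. The Neumann series then shows that $G+W-it$ is invertible and that
\[
|\la((G+W-it)^{-1}-(G-it)^{-1})u,v\ra|\le\frac{\beta}{1-\beta}\,\||G|^{\frac12}(G-it)^{-1}u\|\,\||G|^{\frac12}(G+it)^{-1}v\| .
\]
Now use $\sgn G=\frac1\pi\,\mathrm{p.v.}\!\int(G-it)^{-1}dt$ and $\int\||G|^{1/2}(G-it)^{-1}u\|^2dt=\pi\|u\|^2$. The same series gives differentiability, and $\beta\le\|WG^{-1}\|$ by the Heinz--Kato inequality.
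\end{proof}

\begin{proposition}\label{split}
For a clean family the following hold.
\begin{itemize}
\item[(a)] $\|u\|_*\le C(\|A_0u\|+x^{-\kappa}\|u\|)$.
\item[(b)] $\|J'\|\le C/x$, $\|J^*J'\|\le C$ and $\|J^*RJ-S\|\le Cx^\kappa$.
\item[(c)] $A^\perp$ is self-adjoint on $QH^1$, and $\|u\|_*\le C\|A^\perp u\|$ there.
\item[(d)] $\cE_0=A_0-JBJ^*-A^\perp$ satisfies $\|\cE_0u\|\le Cx^\kappa\|u\|_*$ and $\|\Lambda^{-1/2}\cE_0\Lambda^{-1/2}\|\le Cx^{\kappa/2}$.
\item[(e)] $P^\perp=\one_{(0,\infty)}(A^\perp)$ satisfies $\|(P^\perp)'\|\le C/x$ and $J^*(P^\perp)'J=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Since $\{D_Z,D_H\}$ is vertical,
\[
\|(x^{-k}D_Z+D_H)u\|^2\ge x^{-2k}\|D_Zu\|^2+\|D_Hu\|^2-Cx^{-k}(\|D_Zu\|+\|u\|)\|u\| .
\]
Together with ellipticity of $D_Z+D_H$ this gives
\begin{equation}\label{ell}
\|u\|_{H^1}+x^{-k}\|D_Zu\|\le C(\|A_0u\|+x^{-k/2}\|u\|).
\end{equation}

(b) This follows from $xI_x'=-\kappa I_x\cG$, from \eqref{virial}, and from $\Pi R\Pi=(\Pi R\Pi)|_\Sigma+O(|w|)$. The formula for $I_x$ also gives
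\begin{equation}\label{Jbounds}
\|Jv\|_*+\|xJ'v\|_*\le C(x^{-\kappa}\|v\|+\|v\|_{H^1}),\qquad\|J^*u\|_{H^1}+\|x(J^*)'u\|_{H^1}\le C\|u\|_{H^1}.
\end{equation}
So $Q$ and $xQ'$ are uniformly bounded for $\|\cdot\|_*$.

(c), (d) We first show that
\begin{equation}\label{gap}
\|A_0u\|\ge c\,x^{-\kappa}\|u\|\qquad\text{if }J^*u=0 .
\end{equation}
In type I this follows from \eqref{ell}, because $\|u\|\le C\|D_Zu\|$. In type II, suppose $\|u\|=1$ and $\|A_0u\|\le\delta x^{-\kappa}$ with $\delta\le1$. By \eqref{ell}, $\|u\|_{H^1}\le Cx^{-\kappa}$ and $\|D_Zu\|\le Cx^\kappa$. Condition (2) gives $|D_{Z,y}|\ge c\operatorname{dist}(y,\Sigma)$. Hence $\tilde u=\chi(x^{-3\kappa/4}w)\Pi u$ satisfies
\[
\|u-\tilde u\|\le Cx^{\kappa/4},\qquad\|\tilde u\|_{H^1}\le Cx^{-\kappa},\qquad\|A_0\tilde u\|\le(\delta+o(1))x^{-\kappa}.
\]
Write $\tilde u=I_x\varphi$. On its support $|w|\le Cx^{3\kappa/4}$, so replacing $A_0$ by $x^{-\kappa}L+D_\Sigma$ costs at most
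\[
C(1+x^{3\kappa/4}\|\tilde u\|_{H^1}+x^{-2\kappa}x^{3\kappa/2})=o(x^{-\kappa}).
\]
The anticommutator $\{L,D_\Sigma\}$ is a combination of $1$, $\zeta_j$ and $\partial_{\zeta_j}$ with bounded coefficients, so it is bounded relative to $L$. Therefore
\[
(\delta+o(1))^2\ge\|(L+x^\kappa D_\Sigma)\varphi\|^2\ge\|L\varphi\|^2-Cx^\kappa(\|L\varphi\|+1).
\]
On the other hand $\|\varphi\|=1+o(1)$ and $\|\Pi_K\varphi\|=o(1)$. The non-zero spectrum of $L_y$ is bounded away from zero uniformly in $y$, by condition (3). So $\delta$ is bounded below, which proves \eqref{gap}.

Put $X=A_0J-JB$. By \eqref{taylor}, $Xv$ is the sum of $I_x(1-\Pi_K)\mathcal Bv$, of $(1-\Pi)D_HI_xv$, and of $x^\kappa$ times a first order operator in $v$ with uniformly bounded coefficients. The first two terms have order zero in $v$, since $\Pi_K$ and $\Pi$ commute with the relevant symbols. They are orthogonal to $\ran J$ up to $O(x^\infty)$. Integrating by parts along $\Sigma$ for the adjoint, we get
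\[
\|Xv\|\le C(\|v\|+x^\kappa\|v\|_{H^1}),\qquad\|J^*Xv\|\le Cx^\kappa\|v\|_{H^1},\qquad\|X^*u\|\le Cx^\kappa\|u\|_* .
\]
Since $\cE_0=XJ^*+JX^*Q$, the first estimate in (d) follows. By (a) and the Kato--Rellich theorem, $A_0-\tau\cE_0$ is self-adjoint on $H^1$ for $0\le\tau\le1$. Taking $\tau=1$ shows that $A^\perp$ is self-adjoint. For $u\in QH^1$, (a) and \eqref{gap} give
\[
\|u\|_*\le C\|A_0u\|\le C\|A^\perp u\|+Cx^\kappa\|u\|_*,
\]
which proves (c). The second estimate in (d) is the Heinz--Kato inequality, applied to the symmetric operator $J^*X$ and to $QX$.

(e) The projection $P^\perp$ is also the positive spectral projection of $G=A^\perp-J(x^{-\kappa}+|B|)J^*$, which has domain $H^1$. By (c) and \eqref{Jbounds}, $\|xG'u\|\le C\|u\|_*\le C\|Gu\|$, so Lemma \ref{sign} applies. The last assertion follows by differentiating $J^*P^\perp=0$.
\end{proof}

Call a family of bounded operators $W(x)$ \emph{negligible} if $\|W\|\le C/x$ and $\|J^*WJ\|\le C$. For such a family and every $\delta>0$,
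\begin{equation}\label{negl}
|\la Wu,v\ra|\le\delta x^{-\kappa}(\|Qu\|^2+\|Qv\|^2)+C_\delta\,h(x)(\|u\|^2+\|v\|^2),\qquad h(x)=1+x^{\kappa-2}.
\end{equation}
The function $h$ is integrable because $\kappa>1$. By Proposition \ref{split},
\begin{equation}\label{decomp}
A=J(B+x^{-1}S)J^*+A^\perp+\cE_0+\cE_1
\end{equation}
with $\cE_1$ negligible. The families $(P^\perp)'$, $Q'$ and $J'pJ^*+Jp(J^*)'$, for uniformly bounded $p$, are negligible as well.

\section{Essential self-adjointness}\label{sec:esa}

We argue for $\D^+$. The arguments apply to $-\D^-=\partial_x-A$ after changing the signs of $A$, $L$, $B$ and $R$.

\begin{lemma}\label{weak}
If $u\in\cD^+_{\max}$, then $\|\cE_0u(x)\|^2$ is integrable near $x=0$.
\end{lemma}

\begin{proof}
For $v$ compactly supported in a small open collar,
\[
\int\|\D^+v\|^2dx=\int\big(\|\partial_xv\|^2+\|Av\|^2-\la A'v,v\ra\big)dx .
\]
Since $\|A'v\|\le Cx^{-1}\|v\|_*$, Proposition \ref{split}(a) gives
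\[
\int\|v\|_*^2\,dx\le C\int(\|\D^+v\|^2+x^{-2\kappa}\|v\|^2)\,dx .
\]
Apply this to a cutoff of $(x^\kappa-\eps)_+u$ and let $\eps\to0$. We find that $x^\kappa\|u\|_*$ is square integrable. Now use Proposition \ref{split}(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose $|S|\ge\frac12$ and let $u\in\cD^+_{\max}$. Put
\[
G=J\sgn(S)J^*+\sgn(A^\perp),\qquad\Phi(x)=\la Gu,u\ra,
\]
so that $|\Phi|\le\|u\|^2$ and $\Phi'=\la G'u,u\ra+2\re\la\D^+u-Au,Gu\ra$. The operator $\{B,\sgn S\}$ is bounded, $G'$ is negligible, and $|A^\perp|\ge cx^{-\kappa}Q$. So \eqref{negl} and \eqref{decomp} give
\begin{equation}\label{ode}
\Phi'\le-(x^{-1}-Ch)\|u\|^2+\ell,\qquad\ell=\|\D^+u\|^2+\|\cE_0u\|^2 .
\end{equation}
Here $\ell$ is integrable by Lemma \ref{weak}, and $x^{-1}-Ch\ge1/(2x)$ for small $x$.

If $\Phi\to+\infty$ as $x\to0$, then $(\log\Phi)'\le-x^{-1}+Ch+\ell$ for small $x$. This forces $\|u\|^2\ge\Phi\ge c/x$, contradicting $u\in L^2$. Hence $\liminf_{x\to0}\Phi<\infty$, and integrating \eqref{ode} shows that $x^{-1}\|u\|^2$ is integrable. The same holds on $\cD^-_{\max}$, so the limit in \eqref{green} is zero.

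Conversely, suppose some $S_y$ has an eigenvalue $s$ with $|s|<\frac12$. Fix $\delta>0$ with $|s|+\delta<\frac12$ and $3\delta<\kappa-1$. Say that a family of profiles $\varphi(x)$ has order $\mu$ if every $(x\partial_x)^j\varphi$ is $O(x^\mu)$ in all seminorms. In type II put
\[
\hat I_x=\big(1-x^{k-1}D_Z^{-1}(1-\Pi)R\big)I_x .
\]
The correction cancels the term $x^{-1}(1-\Pi)RI_x$ in $\D^+I_x$, and its other contributions have relative size $O(x^{\kappa-1})$. In type I put $\hat I_x=1$. By \eqref{taylor}, for $\varphi$ of order $\mu$,
\begin{equation}\label{formal}
\|\D^+\hat I_x\varphi-I_x\mathcal P\varphi\|=O(x^\mu),\qquad\mathcal P=\partial_x+x^{-\kappa}L+x^{-1}\cM,
\end{equation}
where $\cM=(\Pi R\Pi)|_\Sigma-\kappa\cG$. By \eqref{virial}, $\Pi_K\cM\Pi_K=S$.

Let $\psi$ have order $\mu-1$. Choose a smooth function $\rho$ equal to $0$ below $-\mu+\delta/3$ and to $1$ above $-\mu+2\delta/3$. Then
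\[
v(x)=\int_0^x(r/x)^S\rho(S)\Pi_K\psi(r)\,dr-\int_x^1(r/x)^S(1-\rho(S))\Pi_K\psi(r)\,dr
\]
solves $(\partial_x+S/x)v=\Pi_K\psi$. It has order $\mu-\delta$, since derivatives along $\Sigma$ cost only logarithms. Put
\begin{equation}\label{step}
\varphi=v+x^\kappa L^{-1}(1-\Pi_K)(\psi-x^{-1}\cM v).
\end{equation}
Then $\mathcal P\varphi-\psi=(\partial_x+\cM/x)(\varphi-v)$, whose order exceeds that of $\psi$ by $\kappa-1-\delta>0$.

Choose a smooth section $v_0\ne0$ of $K$ which lies pointwise in the spectral subspace of $S$ for $[s-\delta/2,s+\delta/2]$. Start from \eqref{step} with $\psi=0$ and $v=x^{-S}v_0$, which has order $-s-\delta$, and remove the errors successively. After finitely many steps we obtain $\varphi^+$ such that $\mathcal P\varphi^+$ has order zero and $\varphi^+-x^{-S}v_0$ has order $-s+\kappa-1-2\delta$. By \eqref{formal}, a cutoff $u^+$ of $\hat I_x\varphi^+$ lies in $\cD^+_{\max}$. In the same way we find $u^-\in\cD^-_{\max}$ with leading term $x^Sv_0$. Then
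\[
\la u^+(x),u^-(x)\ra=\|v_0\|^2+O(x^{\kappa-1-3\delta}),
\]
so the form \eqref{green} does not vanish.
\end{proof}

\section{Fredholm property and Weyl asymptotics}\label{sec:fred}

Assume that $K_0=\ker S$ has locally constant rank, and let $K_1=K_0^\perp$. Both bundles are preserved by the symbol of $B$. So if $B_j$ is the compression of $B$ to $K_j$, then $B-B_0\oplus B_1$ is bounded and off-diagonal. For $u\in\cH$, let $u_j$ be the $K_j$ component of $J^*u$. This defines $u_0$ in \eqref{domain}. Fix $a>0$ such that neither $B$ nor $B_0$ has a non-zero eigenvalue in $[-a,a]$, and put
\begin{gather*}
\tilde B(x)=(B_0+a)\oplus(B_1+x^{-1}S),\qquad A_1=J\tilde BJ^*+A^\perp,\qquad|u|_x^2=\la|A_1|u,u\ra,\\
F=J\sgn(S)J^*,\qquad P_0=J\one_{[0,\infty)}(B_0)J^*,\qquad\tilde A=A_0+a+x^{-1}JSJ^* .
\end{gather*}
Here $\sgn0=0$, and functions of $B_0$ are extended by zero on $K_1$. Let $P_\pm$ be the positive and negative spectral projections of $A_1$. Note that $P_0\le P_+$.

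\begin{lemma}\label{A1}
For small $x$ the following hold.
\begin{itemize}
\item[(a)] $|u|_x^2\ge c\,(\la\Lambda u,u\ra+x^{-1}\|u_1\|^2+x^{-\kappa}\|Qu\|^2)$, and $\|(\sgn\tilde B)'\|\le C/x$.
\item[(b)] $|Fu|_x\le C|u|_x$, $\ \re\la A_1u,Fu\ra\ge cx^{-1}\|u_1\|^2$, and $\la Fu,u\ra\le2\|P_+u\|\,\|u\|$.
\item[(c)] $\tilde A-\tau\cE_0$ and $A_0+a-\tau\cE_0$ are invertible for $0\le\tau\le1$, and $\|\one_{(0,\infty)}(\tilde A)-P_+\|\to0$ as $x\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\{B_1,S\}$ is bounded and $S$ is invertible on $K_1$, expanding the square gives
\begin{equation}\label{Btilde}
\|\tilde Bv\|\asymp\|v\|_{H^1}+x^{-1}\|Sv\| .
\end{equation}
Now (a) follows from operator monotonicity of the square root, Proposition \ref{split}(c) and Lemma \ref{sign}.

The operator $\sgn S$ is uniformly bounded for the norm \eqref{Btilde}, and interpolation gives the first part of (b). The second holds because $\{B_1,\sgn S\}$ is bounded. For $v\in\ran P_-$ it shows that $\la Fe^{tA_1}v,e^{tA_1}v\ra$ is non-decreasing in $t\ge0$. This function tends to zero, so $\la Fv,v\ra\le0$. Taking $v=P_-u$ gives the third part.

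The difference $\tilde A-\cE_0-A_1$ is uniformly bounded, and its compression to $JL^2(\Sigma;K_0)$ vanishes. By (a) and Proposition \ref{split}(d), the operator
\[
|A_1|^{-1/2}(\tilde A-\tau\cE_0-A_1)|A_1|^{-1/2}
\]
has norm $O(x^{1/2})$. Also $|A_0+a-\cE_0|\ge c\Lambda$. Lemma \ref{sign} gives (c).
\end{proof}

The next proposition is the main estimate.

\begin{proposition}\label{basic}
There are $x_0,C>0$ such that, for $0<\eps<x_0$ and all $u\in H^1([\eps,x_0]\times N)$ with $u(x_0)=0$,
\begin{equation}\label{main}
\sup_{\eps\le x\le x_0}\|u(x)\|^2+\int_\eps^{x_0}|u|_x^2\,dx\le C\Big(\|P_\pm u(\eps)\|^2+\int_\eps^{x_0}\|\D^\pm u\|\,\|u\|\,dx\Big).
\end{equation}
\end{proposition}

\begin{proof}
We treat the upper sign. For the lower one, change the signs of $A$, $A_1$ and $F$. For $G\in\{F,P_0,P_+,P_-\}$ write
\begin{equation}\label{deriv}
\frac d{dx}\la Gu,u\ra=-2\re\la A_1u,Gu\ra+r_G,
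\end{equation}
where $r_G=\la G'u,u\ra+2\re\la\D^+u-(A-A_1)u,Gu\ra$. The difference $A-A_1$ is $\cE_0$ plus a negligible family. The derivatives $F'$ and $P_0'$ are negligible. The derivative $P_\pm'$ is negligible apart from the term $\pm\frac12J(\sgn\tilde B)'J^*$, which involves only $K_1$. So for each $\delta>0$ and all sufficiently small $x$,
\begin{equation}\label{rG}
\begin{gathered}
|r_F|,\ |r_{P_0}|\le r,\qquad|r_{P_\pm}|\le r+Cx^{-1}\|u_1\|^2,\\
r=2\|\D^+u\|\,\|u\|+\delta|u|_x^2+C_\delta h\|u\|^2,
\end{gathered}
\end{equation}
with $C$ independent of $\delta$.

Let $\Xi$ be the left side of \eqref{main}. Integrate \eqref{deriv} with $G=F$ over $[\eps,x_0]$. By Lemma \ref{A1}(b),
\[
c\int_\eps^{x_0}x^{-1}\|u_1\|^2dx\le2\|P_+u(\eps)\|\,\Xi^{1/2}+\int_\eps^{x_0}r\,dx .
\]
Next integrate \eqref{deriv} from $\eps$ to $x$ with $G=P_+$, and from $x$ to $x_0$ with $G=P_-$. Since $\la A_1u,P_\pm u\ra=\pm|P_\pm u|_x^2$, we obtain
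\[
\Xi\le C\Big(\|P_+u(\eps)\|^2+\int_\eps^{x_0}(r+x^{-1}\|u_1\|^2)\,dx\Big).
\]
Together these give $\Xi\le C_1(\|P_+u(\eps)\|^2+\int r\,dx)$, with $C_1$ independent of $\delta$. Choose $\delta<1/(4C_1)$, and then $x_0$ so small that \eqref{rG} holds and $C_\delta\int_0^{x_0}h\le\delta$. The last two terms of $r$ are then absorbed in $\Xi$.
\end{proof}

\begin{lemma}\label{symm}
If $u\in\cD^\pm$, then $P_\pm u(x)\to0$ and
\begin{equation}\label{global}
\sup_{x\le x_0/2}\|u(x)\|^2+\int_0^{x_0/2}|u|_x^2\,dx\le C(\|\D u\|_M+\|u\|_M)\|u\|_M .
\end{equation}
In particular $\D$ is symmetric on $\cD$.
\end{lemma}

\begin{proof}
Let $u\in\cD^+$. Since $\|u(x)\|$ is bounded, \eqref{main} applied to a cutoff of $u$ shows that $|u|_x^2$ is integrable. By \eqref{deriv} and \eqref{rG}, $\|P_+u(x)\|^2$ has integrable derivative, and hence a limit at zero. By Lemma \ref{A1}(a), $\|u_1\|+\|Qu\|\to0$ along some sequence. As $P_0u\to0$, the limit is zero. The case of $\cD^-$ is the same. Letting $\eps\to0$ in \eqref{main} gives \eqref{global}. Symmetry follows from \eqref{green} and the identity $\la u,v\ra=\la P_+u,v\ra+\la u,P_-v\ra$.
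\end{proof}

We now approximate $\cD$ by boundary value problems. Put
\[
\Pi_\eps=\one_{(0,\infty)}(\tilde A(\eps)),\qquad\Pi^0_\eps=\one_{(0,\infty)}(A_0(\eps)+a).
\]
Let $\D_\eps$ be the operator $\D$ on the sections $u\in H^1(M_\eps)$ with $\Pi_\eps u^+(\eps)=0$ and $(1-\Pi_\eps)u^-(\eps)=0$. Define $\D^0_\eps$ in the same way using $\Pi^0_\eps$. The latter is an Atiyah--Patodi--Singer problem, so it is self-adjoint and Fredholm.

\begin{lemma}\label{approx}
For small $\eps$, $\D_\eps$ is self-adjoint and Fredholm, and $\ind\D_\eps^+=\ind\D_\eps^{0,+}-\spf(B,S)$.
\end{lemma}

\begin{proof}
For fixed $\eps$ the difference $\tilde A-A_0$ is bounded. So the difference of the resolvents of $\tilde A$ and $A_0+a$ at $it$ has norm $O(|t|^{-5/4})$ from $L^2$ to $H^{3/4}$. It follows that $\Pi_\eps-\Pi_\eps^0$ maps $L^2$ to $H^{3/4}$ and is compact on $H^{1/2}$. Hence $\D^\pm_\eps$ is Fredholm, and
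\[
\ind\D_\eps^\pm=\ind\D_\eps^{0,\pm}\pm\ind(\Pi_\eps\colon\ran\Pi_\eps^0\to\ran\Pi_\eps).
\]
Thus $\D_\eps$ is symmetric of index zero. The operators $\D_\eps\pm i$ are injective of index zero, hence surjective, and $\D_\eps$ is self-adjoint.

For a path of bounded perturbations of an operator with compact resolvent, the relative index above is minus the spectral flow \cite[Section 3]{Le}. Here the path is $A_0+a+sJSJ^*$, $0\le s\le1/\eps$. By Lemma \ref{A1}(c), we may subtract $\cE_0$ through paths with invertible endpoints. What remains is the direct sum of $B+a+sS$ and the fixed invertible operator $A^\perp+a$. The same lemma shows that $B+a+sS$ is invertible for all large $s$, so the spectral flow is $\spf(B,S)$.
\end{proof}

\begin{proposition}\label{conv}
The operator $\D$ is self-adjoint on $\cD$ and has compact resolvent. The resolvents $(\D_\eps\pm i)^{-1}$, extended by zero to $L^2(M)$, converge in norm to $(\D\pm i)^{-1}$. For small $\eps$, $\ind(\D^+,\cD^+)=\ind\D_\eps^+$.
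\end{proposition}

\begin{proof}
Let $\eps\to0$ along a sequence, let $v_\eps\to v$ weakly in $L^2(M)$, and put $u_\eps=(\D_\eps\pm i)^{-1}v_\eps$. These sections are bounded in graph norm. By Lemma \ref{A1}(c), their boundary values satisfy $\|P_+u_\eps^+(\eps)\|\le o(1)\|u^+_\eps(\eps)\|$, and similarly for $P_-u^-_\eps(\eps)$. The boundary term in \eqref{main} can therefore be absorbed. So $\sup_x\|u_\eps(x)\|$ and $\int|u_\eps|_x^2\,dx$ are bounded near the boundary, uniformly in $\eps$.

By the first of these bounds and interior regularity, a subsequence converges in $L^2(M)$ and weakly in $H^1_{\rm loc}$. It also converges in $\cH$ on each slice. The limit $u$ satisfies $(\D\pm i)u=v$ and $\|u(x)\|=O(1)$. To check the boundary condition, integrate \eqref{deriv} with $G=P_0$ from $\eps$ to $x$. For each $\delta>0$ and small $x$ this gives
\[
\|P_0u^+_\eps(x)\|^2\le o(1)+Cx^{1/2}+C\delta+CC_\delta\int_0^xh .
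\]
Letting $\eps$, then $x$, then $\delta$ tend to zero, we get $u^+\in\cD^+$. Likewise $u^-\in\cD^-$.

Thus $\D\pm i$ maps $\cD$ onto $L^2$, and $\D$ is self-adjoint by Lemma \ref{symm}. Its resolvent is compact by \eqref{global} and Rellich's lemma. We have also shown that $(\D_\eps\pm i)^{-1}v_\eps\to(\D\pm i)^{-1}v$ strongly whenever $v_\eps\to v$ weakly. Since the limit operator is compact, this is norm convergence.

Consequently the spectral projections for a small interval symmetric about zero converge in norm. They preserve the grading, and their supertraces are the indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Only the eigenvalue asymptotics remain. We prove them for the metric $g$, for which \eqref{global} still holds by Lemma \ref{metric}. By \eqref{Btilde} and Proposition \ref{split}(c),
\[
\|A_1u\|\ge c(\|J^*u\|_{H^1}+\|Qu\|_{H^1}).
\]
By the min-max principle, $\one_{[0,\mu]}(|A_1(x)|)$ therefore has rank at most $C\mu^{n-1}$ for $\mu\ge1$, uniformly in $x$.

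Let $\lambda\ge1$, and let $\psi_j$, $j\le\mathcal N(\lambda)$, be the orthonormal eigensections with $|\lambda_j|\le\lambda$. On their span, evaluation at $x$ has squared norm at most $C\lambda$, by \eqref{global}. Splitting at the spectral value $\mu$ of $|A_1|$ gives
\[
\sum_j\|\psi_j(x)\|^2\le C\lambda\mu^{n-1}+\mu^{-1}\sum_j|\psi_j(x)|_x^2 .
\]
Take $\mu=m\lambda$, integrate, and use \eqref{global} again:
\[
\sum_j\int_0^\eps\|\psi_j(x)\|^2dx\le C\eps\,m^{n-1}\lambda^n+Cm^{-1}\mathcal N(\lambda).
\]
By finite propagation speed, the heat kernel of any self-adjoint extension has the usual short-time asymptotics on $M_\eps$. Karamata's theorem then shows that $\sum_j\|\psi_j\|^2_{M_\eps}$ has the asserted asymptotics with $\operatorname{vol}(M_\eps)$ in place of $\operatorname{vol}(M)$. The two sums add up to $\mathcal N(\lambda)$. Let $\lambda\to\infty$, then $\eps\to0$, then $m\to\infty$.
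\end{proof}

\section{Index theorem for Clifford modules}\label{sec:index}

By Proposition \ref{split}(c) and (d), $(A_0-i)^{-1}-J(B-i)^{-1}J^*$ tends to zero in norm. So for small $x$ the operator $A_0(x)$ has exactly $\dim\ker B$ eigenvalues in $[-a,a]$, and they tend to zero. In the notation of the introduction,
\[
\eta'(x)=\eta(A_0(x))-\sum_{|\lambda|\le a}\sgn\lambda .
\]
In type I, write $E^+|_N$ locally over $Y$ as the tensor product of the spinor bundle of $Y$ and a vertical Clifford module. The normalised eta forms of these vertical modules define a global form $\tilde\eta$ on $Y$. We use the following result.

\begin{theorem}[\cite{BC}, \cite{Dai}, {\cite[Theorem 0.1]{Go}}]\label{dai}
If $\ker D_Z$ has constant rank, then
\[
\lim_{x\to0}\eta'(x)=2\int_Y\hat A(Y)\,\tilde\eta+\eta(B).
\]
\end{theorem}

The statement in \cite{Go} is for general Dirac bundles whose connections depend analytically on the adiabatic parameter. It applies to $x^kA_0(x)$ because $\tilde\nabla^x$ is polynomial in $x^k$. The twisting part of $\tilde\nabla^x$ is constant, so the effective horizontal operator of \cite{Go} is $B$.

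\begin{proof}[Proof of Theorem \ref{thmC}]
In the frames fixed in Section 2, the connection forms of $TM$ and $E$ on the collar equal forms pulled back from $N$, up to $O(x^{k-1})$. The curvature forms are therefore $O(1)+dx\wedge O(x^{k-2})$, and $\hat A(g_0)\ch'(E)$ is integrable.

Near the boundary of $M_\eps$, deform the metric to a product and the Clifford connection to the product connection defined by $\tilde\nabla^\eps$, keeping the boundary metric fixed. This does not change the index of $\D^{0,+}_\eps$, and the tangential operator becomes $A_0(\eps)$. The integral of the index density changes by a transgression integral over $\{\eps\}\times N$. That integral is $O(\eps^{k-1})$, since the connections involved are bounded in $C^1(N)$ and differ by $O(\eps^{k-1})$. The theorem of \cite{APS} now gives
\begin{align*}
\ind\D_\eps^{0,+}&=\int_M\hat A(g_0)\ch'(E)-\xi(A_0(\eps))-\#\{\text{eigenvalues of }A_0(\eps)\text{ in }(-a,0)\}+o(1)\\
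&=\int_M\hat A(g_0)\ch'(E)-\tfrac12\big(\eta'(\eps)+\dim\ker B\big)+o(1).
\end{align*}
By Lemma \ref{approx} and Proposition \ref{conv}, the left side equals $\ind(\D^+,\cD^+)+\spf(B,S)$ for all small $\eps$. Hence $\eta'(\eps)$ converges and \eqref{ind1} holds. Theorem \ref{dai} gives \eqref{ind2}.
\end{proof}

\begin{remark}
For an invertible family, Assumption \ref{ass} can be weakened to $\nabla^E=\nabla^0+O(x^\mu)$ on the slices, for some $\mu>0$. Indeed $Q=1$, and $A-A_0$ has norm $o(x^{-k})$. So it can be absorbed in Proposition \ref{split}(a), and it satisfies \eqref{negl} for small $x$. The transgression term still tends to zero.
\end{remark}

\begin{remark}\label{rem:g}
If $g-g_0=O(x^{k+\mu})$ with $\mu>0$, the connection forms of $g$ and $g_0$ have the same limit on $N$, and $\hat A(g)$ may replace $\hat A(g_0)$. For an error which is only $O(x^k)$, the replacement made in \cite[Section 9]{Liu} can change the integral. Take $N=T^2_y\times S^1_z$ and
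\[
g=dx^2+x^{2k}dz^2+(\delta_{\alpha\beta}+x^ke_{\alpha\beta}(z))\,dy^\alpha dy^\beta,\qquad e=\begin{pmatrix}\cos z&\sin z\\ \sin z&-\cos z\end{pmatrix}.
\]
In the symmetric orthonormal frame, the entries of the connection matrix which survive at $x=0$ are $\omega^\alpha{}_z=-\omega^z{}_\alpha=\frac12\partial_ze_{\alpha\beta}\,dy^\beta$. The Chern--Simons form $\operatorname{tr}(\omega\,d\omega+\frac23\omega^3)$ thus tends to $dz\wedge dy^1\wedge dy^2$, whereas for $g_0$ it tends to zero.
\end{remark}

\section{Spin Dirac and signature operators}\label{sec:ex}

\begin{proof}[Proof of Corollary \ref{corD}]
Here $R=0$, so $S=0$. The connection $\nabla^\oplus$ has trivial holonomy around the fibres, so that of $\nabla^0$ is a scalar function $\operatorname{hol}\colon Y\to U(1)$. The operator $D_{Z,y}$ has a kernel exactly when $\operatorname{hol}(y)=1$. Near such a point its small eigenvalues are $\pm\arg\operatorname{hol}(y)$ divided by the length of the fibre.

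Suppose $1$ is a regular value of $\operatorname{hol}$. Then the family is either invertible, or clean of type II with $\Sigma$ a non-empty hypersurface. In the second case $K\ne0$ by \eqref{gauss}, so $\D$ is not essentially self-adjoint by Theorem \ref{thmA}.

Regularity of the value $1$ is an open condition. Adding to the connection a constant imaginary multiple of a one-form with fibre integral one rotates $\operatorname{hol}$ by a constant. The condition is therefore dense, by Sard's theorem.
\end{proof}

If $\operatorname{hol}$ is not null-homotopic, the kernel jumps for every choice of connection. So type II cannot be avoided by a perturbation.

\begin{lemma}\label{anti}
Suppose $BS=-SB$, and let $n_\pm$ be the numbers of positive and negative eigenvalues of $S$ on $\ker B$. Then $\xi(B)+\spf(B,S)=\xi(B_0)+\frac12(n_+-n_-)$.
\end{lemma}

\begin{proof}
Since $(B+sS)^2=B^2+s^2S^2$, only $\ker B$ contributes to the spectral flow, which is $-n_-$. Moreover $B=B_0\oplus B_1$ and $\dim\ker B_1=n_++n_-$. Finally $\eta(B_1)=0$, because $B_1$ anticommutes with $\sgn S$.
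\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
Identify $E^+$ with $\Lambda^*T^*N$ by taking tangential parts, and let $\mathbf N$ be the vertical degree. Assumption \ref{ass} holds, $\nabla^0$ is induced by $\nabla^\oplus$, and $R=k(\mathbf N-f/2)$; see \cite[Section 3]{Liu} and \cite[Section 2]{LP}. The kernel of $D_Z$ consists of the fibre harmonic forms, so the family is of type I. The eigenvalues $k(j-f/2)$ of $S$ have modulus greater than $\frac12$ unless $j=f/2$. Theorem \ref{thmA} gives the first assertion.

The operator $D_H$ sends vertical degree $j$ to $f-j$, so $BS=-SB$. The Hodge involution of the odd-dimensional manifold $N$ is parallel for $\nabla^\oplus$ and commutes with $c$. It therefore commutes with $B$, and it anticommutes with $S$. Hence $n_+=n_-$, and the formula follows from \eqref{ind2} and Lemma \ref{anti}.
\end{proof}

\section{A boundary family with no Fredholm extension}\label{sec:counter}

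A very small non-zero eigenvalue of $D_Z$ acts like an infinite mass boundary condition \cite{BM} at $x=0$. We make this condition rotate rapidly along the edge, which produces approximate zero modes.

\begin{proof}[Proof of Theorem \ref{thmF}]
Let $M=D^2\times T^2$ with $T^2=\mathbb R^2/2\pi\mathbb Z^2$, and let $Y=\partial D^2$. Use the metric $dx^2+dy^2+x^{2k}|dz|^2$ near the boundary and the periodic spin structure on $T^2$. Twist by the trivial line bundle, with a connection equal near the boundary to
\[
d+i\big(m_1(y)\,dz_1+m_2(y)\,dz_2\big).
\]
Write $m=m_1+im_2$. The eigenvalues of $D_{Z,y}$ are $\pm|l+m(y)|$ with $l\in\mathbb Z+i\mathbb Z$. So if $|m|<1$, the family is invertible exactly where $m\ne0$. On sections independent of $z$,
\[
\D^\pm=\pm\partial_x+\sigma_3D_y+x^{-k}\begin{pmatrix}0&\bar m\\ m&0\end{pmatrix},\qquad D_y=-i\partial_y,
\]
where the $\sigma_j$ are the Pauli matrices.

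Suppose $m=\mu e^{\mp2ity}$ on an interval $I$, with constants $\mu,t>0$. Conjugate by $e^{\pm ity\sigma_3}$, and for the lower sign also by $\sigma_2$. Over $I$ this turns $\pm\D^\pm$ into
\[
P_{t,\mu}=\partial_x+t+\sigma_3D_y+\mu x^{-k}\sigma_1 .
\]
Choose $0\ne\varphi\in C_c^\infty(I)$, a unit vector $e$ with $\sigma_1e=-e$, and a cutoff $\chi(x)$ supported in the collar and equal to one near zero. Put
\[
v=\chi(x)e^{-tx}(\varphi-x\sigma_3D_y\varphi)e .
\]
Where $\chi=1$ we have $P_{t,0}v=xe^{-tx}\varphi''e$. So $\|P_{t,0}v\|_M/\|v\|_M=O(1/t)$ as $t\to\infty$.

Now fix $t$ and let $\rho_\mu=\exp(-\mu x^{1-k}/(k-1))$. The section $\rho_\mu v$ vanishes to infinite order at $x=0$, so it lies in the minimal domain. We have
\[
P_{t,\mu}(\rho_\mu v)=\rho_\mu P_{t,0}v+\mu x^{-k}\rho_\mu(1+\sigma_1)v .
\]
Since $(1+\sigma_1)v=O(x)$, the last term is bounded by $C\mu x^{1-k}\rho_\mu$. This is uniformly bounded and tends to zero pointwise as $\mu\to0$. By dominated convergence, $\rho_\mu v\to v$ and $P_{t,\mu}(\rho_\mu v)\to P_{t,0}v$ in $L^2$. Thus, given $I$, a sign and $\delta>0$, there is a $t$ with the following property. For all sufficiently small $\mu>0$ there is a unit vector $u\in\cD^\pm_{\min}$, supported over $I$, with $\|\D^\pm u\|_M<\delta$.

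Fix $y_0\in Y$. Take a locally finite partition of unity $\psi_j$, $j\ge1$, on $Y\setminus\{y_0\}$, with compact supports and with $\psi_j=1$ on an open interval $I_j$. These intervals can be chosen with disjoint closures. Apply the last statement to $I_j$, the sign $(-1)^j$ and $\delta=1/j$, obtaining $t_j$. Choose a smooth real function $\vartheta$ on $Y\setminus\{y_0\}$ equal to $-2(-1)^jt_jy$ on $I_j$. Then choose $\mu_j>0$ small enough for that statement and such that $\|\mu_j\psi_je^{i\vartheta}\|_{C^j}\le2^{-j-1}$. The function
\[
m=\sum_j\mu_j\psi_je^{i\vartheta}
\]
is smooth on $Y$, satisfies $|m|<1$, and vanishes only at $y_0$.

We obtain orthonormal sequences in both $\cD^+_{\min}$ and $\cD^-_{\min}$ on which $\D$ tends to zero. If $\D^+_{\min}\subset P\subset\D^+_{\max}$ is a closed extension, then $\D^-_{\min}\subset P^*$. So neither $P$ nor $P^*$ has both closed range and finite dimensional kernel, and $P$ is not semi-Fredholm.
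\end{proof}

\begin{remark}
Replace $m$ by $x^{k-1}m$ in the connection, and $\rho_\mu$ by $x^\mu$. The boundary family then has constant rank, and $S$ has eigenvalues $\pm|m|$. The same proof gives approximate zero modes in $\cD_{\max}$ with $\|u(x)\|\to0$. So no Fredholm domain contains all sections of $\cD_{\max}$ which tend to zero at the boundary, as $\cD$ does. The rank condition on $S$ in Theorem \ref{thmB} therefore cannot simply be omitted either.
\end{remark}

\end{document}
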